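\documentclass[a4paper, 10pt, parskip=half]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\drho}{\,\mathrm{d}\rho}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ombar}{\ol\Omega}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setkomafont{title}{\normalfont \Large}
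\title{The critical exponent for finite-time blow-up in two-dimensional Keller--Segel systems with a logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Neumann problem for
\begin{align} \tag{$\star$}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) + \kappa(|x|) u - \mu(|x|) u^p, \\
    0 = \Delta v - M + u
  \end{cases}
\end{align}
in a disk, where $p \ge 1$, $\mu \ge 0$, and $M$ is either the spatial mean of $u$ or $M = v$.\\[5pt]
If $\mu(s) \le \mu_1 s^\alpha$ for some $\alpha \ge 0$ with $\alpha > 2(p-2)$,
we show that every mass above $8\pi$ is carried by radial initial data leading to finite-time blow-up.
This was known for $\alpha \ge 2(p-1)$.
The new range includes constant coefficients:
in the plane, no damping term $-\mu u^p$ with $p < 2$ rules out blow-up.\\[5pt]
The range is optimal. If $\mu(s) \ge \mu_1 s^\alpha$ with $\mu_1 > 0$ and $0 \le \alpha \le 2(p-2)$,
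then all solutions, radial or not, are global and bounded.\\[5pt]
\textbf{AMS Classification (2020):} 35B44 (primary); 35B33, 35B50, 35K65, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Cells that move towards a signal they produce themselves tend to cluster, while death by overcrowding works against clustering.
A basic model for this competition is the Keller--Segel system with logistic source
\begin{align} \label{prob:pe}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) + \kappa u - \mu u^p, \\
    0 = \Delta v - v + u.
  \end{cases}
\end{align}
Following J\"ager and Luckhaus \cite{JL}, its second equation is often replaced by
\begin{align} \label{prob:jl}
  0 = \Delta v - \frac{m(t)}{|\Omega|} + u, \qquad m(t) \defs \intom u(\cdot, t).
\end{align}

For $\kappa = \mu = 0$, radial solutions in a disk can blow up in finite time if their mass exceeds $8\pi$ (\cite{JL, Nagai}).
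This collapse is understood in detail.
In particular, the maximum of $u$ grows like $(\tmax - t)^{-1+o(1)}$
(\cite{HV, RS, CGMN, Mizoguchi}; see \cite{BC} for a recent overview).
For constant $\mu > 0$ and $p \ge 2$, in contrast, all solutions of \eqref{prob:pe} in planar domains are global and bounded (\cite{TW}),
and damping terms which are subquadratic only by a weak logarithmic factor still prevent blow-up (\cite{Xiang}).

Blow-up in spite of a constant coefficient $\mu > 0$ and an exponent $p > 1$ has been found in dimensions $n \ge 3$.
The first results are due to Winkler (\cite{Winkler11, Winkler18}), and the parameter ranges were enlarged in \cite{BFL}.
For the signal equation \eqref{prob:jl}, Fuest \cite{Fuest21} reached all $p < \min\{2, \frac n2\}$.
In $\R^3$, with $0 = \Delta v + u$, Liu, Wang and Zhou \cite{LWZ} treated $p = 2$ and $\mu < \frac13$.
These arguments do not cover $n = 2$, where blow-up is a borderline phenomenon that needs a definite amount of mass.
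To our knowledge it has remained open whether planar solutions can blow up for any $p \in (1, 2)$ when $\mu > 0$ is constant.

The known planar blow-up result concerns coefficients which depend on the position and vanish at the centre of the disk.
For the signal equation \eqref{prob:jl}, Fuest \cite[Theorem~1.1]{Fuest20} assumes
that $\kappa$ is nonincreasing, that $\mu$ is nondecreasing and that
\begin{align*}
  \mu(|x|) \le \mu_1 |x|^\alpha \quad \text{with} \quad \alpha \ge 2(p-1).
\end{align*}
He shows that radially decreasing, sufficiently concentrated data of any mass above $8\pi$ lead to blow-up.
In the opposite direction, solutions are global if $\mu(|x|) \ge \mu_1 |x|^\alpha$ with $p > 2$ and $\alpha < p - 2$ (\cite[Proposition~1.4]{Fuest20}),
and for $p = 2$ solutions of \eqref{prob:pe} can only blow up at zeros of $\mu$ (\cite{BFLM}).

\textbf{Main results.}
We close the gap between these two ranges of $\alpha$, for both signal equations.
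Throughout, $\Omega \defs B_R(0) \subset \R^2$ with $R > 0$,
and $\kappa \colon [0, R] \to \R$ and $\mu \colon [0, R] \to [0, \infty)$ are H\"older continuous.
(H\"older continuity serves only to make solutions classical.)
We study
\begin{align} \label{prob:p} \tag{P}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) + \kappa(|x|) u - \mu(|x|) u^p & \text{in $\Omega \times (0, T)$}, \\
    0 = \Delta v - M + u & \text{in $\Omega \times (0, T)$}, \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial\Omega \times (0, T)$}, \\
    u(\cdot, 0) = u_0 & \text{in $\Omega$},
  \end{cases}
\end{align}
where either $M = \frac{m(t)}{|\Omega|}$ or $M = v$.

\begin{theorem} \label{th:blow_up}
  Let $p \ge 1$, $\alpha \ge 0$ and $\mu_1 > 0$ be such that
  \begin{align} \label{eq:cond_mu}
    \alpha > 2(p-2) \qquad \text{and} \qquad \mu(s) \le \mu_1 s^\alpha \quad \text{for all $s \in [0, R]$}.
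  \end{align}
  Let $m_0 > \tilde m > 8\pi$ and $K > 0$, and let $q > 2$ satisfy $q(2p - \alpha) < 8$.
  Then there is $r_1 \in (0, R)$ with the following property.
  Suppose that $r \in (0, r_1]$ and that $u_0 \in C^0(\ombar)$ is nonnegative and radially symmetric with
  \begin{alignat}{2}
    &\intom u_0 = m_0 \quad \text{and} \quad \int_{B_r(0)} u_0 \ge \tilde m, \label{eq:u0_mass} \\
    &|x|^2 u_0(x) \le K \quad \text{in $\Omega$} &\qquad& \text{(required only if $\alpha > 0$)}, \label{eq:u0_decay} \\
    &u_0(x) \le r^{-q} \quad \text{in $\Omega$} &\qquad& \text{(required only if $\alpha < 2(p-1)$)}. \label{eq:u0_height}
  \end{alignat}
  Then the classical solution of \eqref{prob:p} has a finite maximal existence time $\tmax$, and
  \begin{align*}
    \limsup_{t \nearrow \tmax} \|u(\cdot, t)\|_{L^\infty(\Omega)} = \infty.
  \end{align*}
\end{theorem}

\begin{remark} \label{rm:data}
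  (i) Admissible $q$ exist because $2p - \alpha < 4$.
  If $\varphi \ge 0$ is any continuous radial function with support in $\ol{B_1(0)}$ and mass $m_0 > 8\pi$,
  then $u_0(x) = r^{-2} \varphi(x/r)$ satisfies \eqref{eq:u0_mass}--\eqref{eq:u0_height} with $K = \max \varphi$ for all small $r$.

  (ii) Radially decreasing data satisfy \eqref{eq:u0_decay} with $K = m_0/\pi$.
  For $\alpha \ge 2(p-1)$ we therefore recover the criterion of \cite{Fuest20},
  now for every $\tilde m \in (8\pi, m_0)$ and without monotonicity of $\kappa$ and $\mu$.

  (iii) The case $\alpha = 0$ gives blow-up in \eqref{prob:pe} for all constants $\kappa \in \R$, $\mu > 0$ and all $p \in (1, 2)$.
  For $p = 2$ it suffices that $\mu(|x|) \le \mu_1 |x|^\alpha$ with some $\alpha > 0$.
\end{remark}

The number $8\pi$ cannot be lowered in general, see \cite[Proposition~1.3]{Fuest20}.
The condition on $\alpha$ cannot be relaxed either, not even to equality and not even for small $\mu_1$.

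\begin{prop} \label{prop:global}
  Let $0 \le \alpha \le 2(p-2)$ and $\mu_1 > 0$, and suppose that $\mu(s) \ge \mu_1 s^\alpha$ for all $s \in [0, R]$.
  Then for every nonnegative $u_0 \in C^0(\ombar)$ the solution of \eqref{prob:p} is global, and $u$ is bounded in $\Omega \times (0, \infty)$.
\end{prop}

Together, the two statements settle the question for power-type coefficients.

\begin{cor}
  Let $p \ge 1$ and $\mu(s) = \mu_1 s^\alpha$ with $\mu_1 > 0$ and $\alpha \ge 0$.
  Then \eqref{prob:p} has nonnegative solutions blowing up in finite time if and only if $p < 2 + \frac\alpha2$.
\end{cor}

We do not know whether \eqref{eq:u0_height} can be dropped when $\alpha < 2(p-1)$.
We suspect that it cannot, since a very tall central spike might absorb the excess mass as it arrives.
Our method does not address the fully parabolic system.

\textbf{Plan of the paper.}
Write $N(t) \defs \|u(\cdot, t)\|_{L^\infty(\Omega)}$ and $\theta \defs p - 1 - \frac\alpha2$, so that $\alpha > 2(p-2)$ means $\theta < 1$.
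A bound $u \le C|x|^{-2}$ (Lemma~\ref{lm:pointwise}) shows that the death rate $\mu u^{p-1}$ is bounded if $\theta \le 0$.
This is the situation of \cite{Fuest20}, and a moment argument then suffices (Lemma~\ref{lm:virial}).
For $\theta > 0$ the death rate is of order $N^\theta$.
We then have to exclude that the solution lingers at a great height and loses its supercritical mass there.

The tool for this is Lemma~\ref{lm:growth}.
It states that, as long as the death rate is not too large, a solution on $[0, \tau]$ obeys an estimate of the form
\begin{align} \label{eq:intro_growth}
  N(t) \le C N(0) \Big( \max_{[0, \tau]} N \Big)^{\eps} \frac{\tau}{\tau - t}.
\end{align}
Thus a solution which has grown quickly must go on growing quickly.
Iterating this along a sequence of heights proves Theorem~\ref{th:blow_up} in Subsection~\ref{sec:conclusion}.

To obtain \eqref{eq:intro_growth} we use the mass accumulation function $w$ of \cite{JL}.
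If the lower-order terms are ignored, $\Phi(s, t) \defs \int_0^s w(\sigma, t) \dsigma$ solves
$\Phi_t = 4s\Phi_{ss} + \Phi_s^2 - 4\Phi_s$, which is invariant under $\Phi \mapsto \lambda^{-1} \Phi(\lambda s, \lambda t)$.
Hence
\begin{align*}
  Z = t \Phi_t + s \Phi_s - \Phi
\end{align*}
solves the linearized equation, and $Z \ge 0$ initially just because $u_0 \ge 0$.
Extracting a sign from a scaling symmetry is a classical idea (see B\'enilan and Crandall \cite{BenilanCrandall}).
We turn the sign into a quantitative lower bound by comparing $Z$ with functions of $s$, $t$ and $w$,
in the spirit of Friedman and McLeod \cite{FM}.
The loss $\eps$ can be made arbitrarily small, and this is what gives the full range $\theta < 1$.

Proposition~\ref{prop:global} is proved in Section~\ref{sec:global}.

\section{Preliminaries}
Local solvability follows from the usual fixed point argument;
see \cite{TW}, \cite[Lemma~1.1]{Winkler11} and \cite[Lemma~2.1]{Fuest20}.

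\begin{lemma} \label{lm:local_ex}
  Let $p \ge 1$ and $0 \le u_0 \in C^0(\ombar)$ with $u_0 \not\equiv 0$.
  There are $\tmax \in (0, \infty]$ and a unique classical solution of \eqref{prob:p} with
  \begin{align*}
    u &\in C^0(\ombar \times [0, \tmax)) \cap C^{2,1}(\ombar \times (0, \tmax)), \\
    v &\in \bigcap_{l > 2} C^0([0, \tmax); W^{1,l}(\Omega)) \cap C^{2,0}(\ombar \times (0, \tmax)),
  \end{align*}
  normalized by $\intom v = 0$ if $M = \frac{m(t)}{|\Omega|}$.
  It satisfies $u > 0$ for $t > 0$ and is radially symmetric if $u_0$ is.
  If $\tmax < \infty$, then $u$ is unbounded in $\Omega \times (0, \tmax)$.
\end{lemma}

From now on $(u, v)$ is such a solution. We write $\|\cdot\|_l$ for the norm of $L^l(\Omega)$ and set
\begin{align*}
  N(t) \defs \|u(\cdot, t)\|_\infty, \qquad
  \kappa_1 \defs \max_{[0, R]} |\kappa|, \qquad
  f \defs \kappa(|x|) - \mu(|x|) u^{p-1} \le \kappa_1.
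\end{align*}
For both choices of $M$ we have $M \ge 0$ and $\intom M = m(t)$.
The letter $C$ denotes constants which may change from line to line.

\begin{lemma} \label{lm:elliptic}
  Let $l \in (1, \infty)$. There is $C = C(R, l)$ such that in $[0, \tmax)$
  \begin{align*}
    \|M\|_2 \le C m, \qquad
    \|M\|_\infty \le C m^{\frac1l} N^{1 - \frac1l}, \qquad
    \|\nabla v\|_\infty \le C (mN)^{\frac12}.
  \end{align*}
\end{lemma}
\begin{proof}
  Elliptic regularity gives $\|v\|_{W^{2,l}} \le C \|u\|_l \le C m^{1/l} N^{1 - 1/l}$ for each $l \in (1, \infty)$.
  The first two claims are clear if $M$ is the mean of $u$.
  If $M = v$, the second follows from $W^{2,l} \hookrightarrow L^\infty$.
  For the first, let $\varphi$ solve the Neumann problem $-\Delta\varphi + \varphi = v$;
  then $\intom v^2 = \intom u \varphi \le m \|\varphi\|_\infty \le C m \|v\|_2$.
  Finally, the Gagliardo--Nirenberg and Sobolev inequalities yield
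  $\|\nabla v\|_\infty^2 \le C \|v\|_{W^{2,4}} \|\nabla v\|_4 \le C \|v\|_{W^{2,4}} \|v\|_{W^{2,4/3}} \le C m N$.
\end{proof}

The Neumann heat semigroup preserves order, is a contraction on $L^\infty(\Omega)$, and satisfies
\begin{align} \label{eq:semigroup}
  \|\ure^{t\Delta} \varphi\|_\infty \le C t^{-1} \|\varphi\|_1
  \qquad \text{and} \qquad
  \|\ure^{t\Delta} \nabla \cdot X\|_\infty \le C t^{-\frac12} \|X\|_\infty
\end{align}
for $t \in (0, 1]$, $\varphi \in L^1(\Omega)$ and $X \in C^1(\ombar; \R^2)$ with $X \cdot \nu = 0$ on $\partial\Omega$
(\cite[Lemma~1.3]{Winkler10}, \cite[Lemma~3.3]{FIWY}).

\begin{lemma} \label{lm:basic}
  The following statements hold for times in $[0, \tmax)$.
  \begin{enumerate}
    \item[(i)] We have $m(t) \le m(0) \ure^{\kappa_1 t}$.
      If $|f| \le \Lambda$ in $\Omega \times [t_0, t]$, then $m(t) \ge m(t_0) \ure^{-\Lambda(t - t_0)}$.
    \item[(ii)] If $A \ge \max\{N(0), \kappa_1\}$, then $N(t) \le 2A$ for $t \le \frac1{4A}$.
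    \item[(iii)] If $0 < d \le \min\{1, t\}$, and $N \le L$ and $\|\nabla v\|_\infty \le V$ in $[t - d, t]$, then
      \begin{align*}
        N(t) \le \|\ure^{d\Delta} u(\cdot, t - d)\|_\infty + \big( C V \sqrt d + \kappa_1 d \big) L
        \qquad \text{with $C = C(R)$}.
      \end{align*}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) follows from $m' = \intom f u$.
  For (ii), note that $u_t \le \Delta u - \nabla v \cdot \nabla u + u^2 + \kappa_1 u$ and compare with $\frac{A}{1 - 2At}$.
  Part (iii) follows from the variation-of-constants formula, \eqref{eq:semigroup} and $fu \le \kappa_1 L$.
\end{proof}

For radial solutions we write $u = u(\rho, t)$ with $\rho = |x|$, and likewise for $v$, $M$ and $f$.

\begin{lemma} \label{lm:w}
  Let $u_0$ be radially symmetric. For $s \in [0, R^2]$ and $t \in [0, \tmax)$ set
  \begin{align*}
    w(s, t) \defs \int_0^{\sqrt s} \rho u(\rho, t) \drho, \quad
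    b(s, t) \defs \int_0^s M(\sqrt\sigma, t) \dsigma, \quad
    F(s, t) \defs \int_0^s f(\sqrt\sigma, t) w_s(\sigma, t) \dsigma.
  \end{align*}
  Then $w_s = \frac12 u(\sqrt s, t)$ and $w(R^2, t) = \frac{m(t)}{2\pi}$, and with $C = C(R)$,
  \begin{gather}
    \sqrt s \, v_\rho(\sqrt s, t) = \frac b2 - w, \qquad
    0 \le b \le 2 w(R^2, t), \qquad
    b \le C m(t) \sqrt s, \label{eq:vr} \\
    w_t = 4 s w_{ss} + (2w - b) w_s + F \qquad \text{in $(0, R^2] \times (0, \tmax)$}. \label{eq:w}
  \end{gather}
\end{lemma}
\begin{proof}
  Integrating $(\rho v_\rho)_\rho = \rho(M - u)$ gives the identity in \eqref{eq:vr}.
  The bounds follow from $b = \frac1\pi \int_{B_{\sqrt s}(0)} M$ and Lemma~\ref{lm:elliptic}.
  Integrating the first equation in \eqref{prob:p} gives $w_t = \rho u_\rho - \rho u v_\rho + F$ at $\rho = \sqrt s$,
  where $\rho u_\rho = 4 s w_{ss}$ and $u = 2 w_s$.
\end{proof}

In \cite{Fuest20} a bound of the following type is deduced from radial monotonicity.
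We obtain it without monotonicity.

\begin{lemma} \label{lm:pointwise}
  Let $u_0$ be radially symmetric with $\intom u_0 = m_0$ and $|x|^2 u_0 \le K$.
  There is $K' = K'(K, m_0, \kappa_1, R)$ such that $|x|^2 u(x, t) \le K'$ for all $x \in \Omega$ and $t < \min\{1, \tmax\}$.
\end{lemma}
\begin{proof}
  Fix $T < \min\{1, \tmax\}$ and let $|x|^2 u$ attain its maximum $J$ over $\ombar \times [0, T]$ at $(x_1, t_1)$.
  We may assume that $t_1 > 0$ and $\rho_1 \defs |x_1| > 0$.
  Let $\chi(x) \defs \chi_0(|x|/\rho_1)$, where $\chi_0$ is a fixed smooth nondecreasing function
  with $\chi_0 = 0$ on $[0, \frac12]$ and $\chi_0 = 1$ on $[\frac34, \infty)$.
  On the support of $\chi$ we have $u \le 4J\rho_1^{-2}$ and, by \eqref{eq:vr}, $|\nabla v| \le C \rho_1^{-1}$.
  Moreover,
  \begin{align*}
    (\chi u)_t \le \Delta(\chi u) - \nabla \cdot (2u \nabla\chi + \chi u \nabla v)
    + u (\Delta\chi + \nabla\chi \cdot \nabla v + \kappa_1 \chi),
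  \end{align*}
  and $\chi = 1$ near $\partial\Omega$.
  The vector field on the right is bounded by $C J \rho_1^{-3}$ and the last term by $C J \rho_1^{-4}$.
  For $\eta \in (0, 1)$ and $d \defs \min\{t_1, \eta \rho_1^2\}$, the variation-of-constants formula and \eqref{eq:semigroup} give
  \begin{align*}
    J \rho_1^{-2} = (\chi u)(x_1, t_1) \le \|\ure^{d\Delta} (\chi u)(\cdot, t_1 - d)\|_\infty + C \sqrt\eta \, J \rho_1^{-2}.
  \end{align*}
  The first term on the right is at most $4K\rho_1^{-2}$ if $d = t_1$, and at most $C \eta^{-1} \rho_1^{-2}$ otherwise.
  All constants depend only on $m_0$, $\kappa_1$ and $R$, so choosing $\eta$ with $C\sqrt\eta \le \frac12$ proves the claim.
\end{proof}

\section{Blow-up below the critical exponent}
In this section all solutions are radial. We fix $\delta > 0$ and $W \ge 4 + \delta$, and define
\begin{align*}
  G \defs 4 s w_s + w^2 - 4w
  \qquad \text{and} \qquad
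  Y \defs \int_0^s \sigma w_s(\sigma, t) \dsigma = s w - \int_0^s w(\sigma, t) \dsigma.
\end{align*}
Both functions are continuous on $[0, R^2] \times [0, \tmax)$ and vanish at $s = 0$.
We have $G \ge w(w - 4) \ge -4$ and $0 \le Y \le sw$.
Since $G_s = 4 s w_{ss} + 2 w w_s$, equation \eqref{eq:w} and its integrated form read
\begin{align} \label{eq:w_G}
  w_t = G_s - b w_s + F
  \qquad \text{and} \qquad
  \int_0^s w_t \dsigma = G - \int_0^s b w_s \dsigma + \int_0^s F \dsigma.
\end{align}

\subsection{The function $\Psi$}
We begin with a variant of the classical second moment argument (cf.\ \cite{Nagai}).
It takes into account only the innermost portion of the mass.

\begin{lemma} \label{lm:psi}
  Let $\tau \in (0, \tmax)$ and suppose that $|f| \le \Lambda$ in $\Omega \times [0, \tau]$.
  Let $a_0 \in (0, w(R^2, 0))$ and $a(t) \defs a_0 \ure^{-\Lambda t}$.
  For each $t \in (0, \tau]$ there is a unique $S(t) \in (0, R^2)$ with $w(S(t), t) = a(t)$. The function
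  \begin{align*}
    \Psi(t) \defs \int_0^{R^2} \big( a(t) - w(s, t) \big)_+ \ds
  \end{align*}
  belongs to $C^0([0, \tau]) \cap C^1((0, \tau])$, and in $(0, \tau]$ it satisfies $\Psi = Y(S, t) \in (0, a_0 S]$ and
  \begin{align} \label{eq:psi}
    \Psi' \le - G(S, t) + \int_0^{S} b w_s \ds.
  \end{align}
\end{lemma}
\begin{proof}
  Lemma~\ref{lm:basic}~(i) gives $w(R^2, t) > a(t)$, and $w_s > 0$ for $t > 0$.
  So $S$ is well defined, and it is $C^1$ by the implicit function theorem.
  We have $\Psi = \int_0^S (a - w) \ds = Y(S, t)$ and $\Psi' = -\Lambda a S - \int_0^S w_t \ds$.
  As $F \ge -\Lambda w \ge -\Lambda a$ for $s \le S$, \eqref{eq:psi} follows from \eqref{eq:w_G}.
\end{proof}

\begin{lemma} \label{lm:virial}
  Let $\delta_1 \defs \log \frac{4 + 2\delta}{4 + \delta}$.
  There is $r_0 = r_0(\delta, W, R) \in (0, R)$ with the following property.
  If $r \in (0, r_0]$ and $\tau \in (0, \tmax)$,
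  if $w(R^2, 0) > 4 + 2\delta$ and $w(r^2, 0) \ge 4 + 2\delta$,
  and if $w \le W$ and $|f| \le \Lambda$ for $t \le \tau$ with $\Lambda\tau \le \delta_1$, then
  \begin{align*}
    \tau < \frac{W r^2}{2\delta}.
  \end{align*}
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lm:psi} with $a_0 = 4 + 2\delta$.
  Then $\Psi(0) \le W r^2$ and $a \ge 4 + \delta$, so $G(S, t) \ge a(a - 4) \ge 4\delta$.
  By \eqref{eq:vr} and the Cauchy--Schwarz inequality,
  $\int_0^S b w_s \ds \le C \int_0^S \sqrt s \, w_s \ds \le C \sqrt{W \Psi}$.
  If $r_0$ is small, it follows that $\Psi' \le -2\delta$ as long as $\Psi \le 2W r^2$.
  Hence $0 < \Psi(\tau) \le W r^2 - 2\delta\tau$.
\end{proof}

\subsection{The function $Z$}
We set
\begin{align*}
  Z \defs t G + Y
  \qquad \text{and} \qquad
  \cL \varphi \defs \varphi_t - 4 s \varphi_{ss} - (2w - 4 - b) \varphi_s.
\end{align*}
In formulas involving $s$, the functions $f$ and $M$ are evaluated at $\rho = \sqrt s$.

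\begin{lemma} \label{lm:identities}
  In $(0, R^2) \times (0, \tmax)$ we have
  \begin{align} \label{eq:LZ}
    \cL Z = 4t (b - sM + sf) w_s + t (2w - 4) F + \int_0^s (b + \sigma f) w_s \dsigma.
  \end{align}
  Moreover, for functions $h = h(w)$ and $g = g(s, t)$ of class $C^2$,
  \begin{align} \label{eq:product}
    \cL (h(w) g) = \big( h'(w) (4 w_s + F) - 4 s h''(w) w_s^2 \big) g - 8 s h'(w) w_s g_s + h(w) \cL g.
  \end{align}
\end{lemma}
\begin{proof}
  We insert \eqref{eq:w_G} into $G_t = 4 s w_{st} + (2w - 4) w_t$. Since $b_s = M$, $F_s = f w_s$ and
  \begin{align*}
    4s (b w_s)_s + (2w - 4) b w_s = b G_s + 4 (sM - b) w_s,
  \end{align*}
  we obtain $\cL G = 4 (b - sM + sf) w_s + (2w - 4) F$.
  Next, $Y_s = s w_s$ implies $4 s Y_{ss} + (2w - 4 - b) Y_s = s G_s - s b w_s$, while \eqref{eq:w_G} shows that
  \begin{align*}
    Y_t = s w_t - \int_0^s w_t \dsigma = s G_s - s b w_s - G + \int_0^s b w_s \dsigma + sF - \int_0^s F \dsigma.
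  \end{align*}
  Thus $\cL Y = -G + \int_0^s (b + \sigma f) w_s \dsigma$, and \eqref{eq:LZ} follows from $\cL Z = G + t \cL G + \cL Y$.
  Formula \eqref{eq:product} is the chain rule combined with $\cL w = 4 w_s + F$.
\end{proof}

In this subsection and the next we assume that the numbers $\tau \in (0, \tmax)$, $\Lambda \ge 1$ and $A \ge \max\{1, \kappa_1\}$ satisfy
\begin{align} \label{eq:H} \tag{H}
  \begin{cases}
    \tau \le R^2, \quad \Lambda\tau \le 1, \quad N(0) \le A, \\
    4 + \delta \le w(R^2, t) \le W & \text{for $t \in [0, \tau]$}, \\
    |f| \le \Lambda \ \text{ and } \ M \le \Lambda & \text{in $\Omega \times [0, \tau]$}.
  \end{cases}
\end{align}
In particular $\tau \le 1$, $|F| \le \Lambda w$ and $0 \le b \le \min\{\Lambda s, 2W\}$.
All constants in these two subsections depend only on $\delta$, $W$, $R$, $\kappa_1$ and, where it occurs, $\eps$.
We absorb the error terms in \eqref{eq:LZ} by passing to
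\begin{align*}
  U \defs Z + 2 W^2 \Lambda t^2.
\end{align*}

\begin{lemma} \label{lm:first_bound}
  Assume \eqref{eq:H} and let $\Gamma \defs 2 + \frac14 (6 + W)^2$. Then $(\cL + 3\Lambda) U \ge 0$ in $(0, R^2) \times (0, \tau]$, and
  \begin{align} \label{eq:first_bound}
    U \ge \frac{\delta \ure^{-5}}{W^2 A} \, w^2 \ure^{-\Gamma t / s} \qquad \text{in $(0, R^2] \times [0, \tau]$}.
  \end{align}
\end{lemma}
\begin{proof}
  From $Y \ge 0$ and $G \ge -4$ we get $4 t s w_s = tG + t w (4 - w) \le Z + 4t$ and $Y = Z - tG \le Z + 4t$.
  Hence \eqref{eq:LZ} gives
  \begin{align*}
    \cL Z \ge - 8 \Lambda t s w_s - 2 W^2 \Lambda t - \Lambda Y \ge - 3\Lambda Z - (12 + 2W^2) \Lambda t.
  \end{align*}
  As $12 \le 2W^2$, the first claim follows.

  Let $\xi \defs \Gamma t / s$ and $g \defs \ure^{-\xi}$. Then $g_s \ge 0$ and
  \begin{align*}
    \cL g = \frac gs \big( -\Gamma - 4\xi^2 + (12 + b - 2w) \xi \big)
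    \le \frac gs \big( -\Gamma - 4\xi^2 + (12 + 2W) \xi \big) \le - \frac{2g}{s}.
  \end{align*}
  Since $8 w w_s - 8 s w_s^2 \le 2w^2/s$, formula \eqref{eq:product} yields $\cL(w^2 g) \le 2 w F g \le 2\Lambda w^2 g$. Therefore
  \begin{align*}
    \psi \defs \frac{\delta}{W^2 A} \ure^{-5\Lambda t} w^2 g
  \end{align*}
  satisfies $(\cL + 3\Lambda)\psi \le 0$.
  Extended by zero to $s = 0$, it is continuous on $[0, R^2] \times [0, \tau]$.

  We compare $U$ and $\psi$ on the parabolic boundary. At $s = 0$ we have $U \ge 0 = \psi$.
  For $t \le \frac1{4A}$, Lemma~\ref{lm:basic}~(ii) gives $w \le As$, so that
  \begin{align*}
    Y \ge \frac1A \int_0^s w w_s \dsigma = \frac{w^2}{2A} \ge \psi.
  \end{align*}
  This covers $t = 0$. At $s = R^2$ we have $G \ge 4\delta$.
  So there $U \ge Y \ge \psi$ if $t \le \frac1{4A}$, and $U \ge 4\delta t \ge \delta/A \ge \psi$ otherwise.
  At a negative minimum of $U - \psi$ in $(0, R^2) \times (0, \tau]$ we would have $(\cL + 3\Lambda)(U - \psi) < 0$, which is impossible.
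  Thus $U \ge \psi$, and \eqref{eq:first_bound} follows from $\Lambda\tau \le 1$.
\end{proof}

The bound \eqref{eq:first_bound} is too weak for $s \ll t$, where we will use a barrier $s^\eps h(w)$ instead.
At a point of contact $G$ will be small, so that $s w_s$ is close to $\frac14 w(4 - w)$.
The function $h$ is tailored to this relation.

\begin{lemma} \label{lm:h}
  Let $\eps \in (0, 1)$. There are $w_* \in (4 - \eps, 4)$, $\delta_0 \in (0, 1)$
  and a nondecreasing function $h \in C^0([0, \infty))$, whose restriction to $[4 - \eps, \infty)$ is $C^2$,
  such that $h = 0$ on $[0, 4 - \eps]$, $h = 1$ on $[w_*, \infty)$ and
  \begin{align*}
    Q(y, P) \defs (4 - 8\eps) h'(y) P - 4 h''(y) P^2 + \eps (8 - 4\eps - 2y) h(y) \le - \frac{\eps^2}{2}
  \end{align*}
  whenever $y > 4 - \eps$ and $|4P - y(4 - y)| \le \delta_0$.
\end{lemma}
\begin{proof}
  For $z \ge 0$ let $\zeta \defs (1 - \frac z9)_+$ and $H(z) \defs 1 - \zeta^3$. Then $H \ge 0$, $H' \ge 0$ and
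  \begin{align*}
    4H'' + 6H' + 2H = - \tfrac{8}{27} \zeta + 2\zeta^2 + 2 - 2\zeta^3 \ge 1.
  \end{align*}
  For $y \in (0, 4)$ let $\ell(y) \defs \log \frac{y}{4 - y}$ and $P_0(y) \defs \frac14 y (4 - y) = 1/\ell'(y)$.
  Define $w_*$ by $\eps (\ell(w_*) - \ell(4 - \eps)) = 9$ and put
  \begin{align*}
    h(y) \defs H\big( \eps (\ell(y) - \ell(4 - \eps)) \big) \qquad \text{for $y \in [4 - \eps, w_*]$},
  \end{align*}
  extended by $0$ and $1$. On this interval $h' P_0 = \eps H'$ and $h'' P_0^2 = \eps^2 H'' - \eps (1 - \frac y2) H'$.
  Since $8 - 2y \le 2\eps$, we obtain
  \begin{align*}
    Q(y, P_0(y)) = - 4\eps^2 H'' + \eps (8 - 8\eps - 2y) H' + \eps (8 - 4\eps - 2y) H
    \le - \eps^2 (4H'' + 6H' + 2H) \le -\eps^2.
  \end{align*}
  By uniform continuity there is $\delta_0$ for which the claim holds when $y \le w_*$.
  For $y \ge w_*$ and every $P$ we have $Q(y, P) = \eps(8 - 4\eps - 2y) \le -2\eps^2$.
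\end{proof}

\begin{lemma} \label{lm:second_bound}
  Let $\eps \in (0, 1)$ and let $w_*$ be as in Lemma~\ref{lm:h}. There are $c, \eta \in (0, 1)$ with the following property.
  If \eqref{eq:H} holds, $\Lambda\tau \le c$, and $N \le B$ in $[0, \tau]$ for some $B \ge 1$, then
  \begin{align*}
    U \ge \frac{\eta}{A B^\eps} \qquad \text{at all points of $(0, R^2] \times [0, \tau]$ where $w \ge w_*$}.
  \end{align*}
\end{lemma}
\begin{proof}
  With $h$ and $\delta_0$ from Lemma~\ref{lm:h} and $h_1 \defs \sup_{y > 4 - \eps} h'(y)$, we choose
  \begin{align*}
    \lambda \defs \frac{\delta_0}{3W}, \qquad
    \eta \defs \min\Big\{ \frac{\delta_0}{12}, \frac{\delta}{W^2} \ure^{-5 - \Gamma/\lambda} \Big\}, \qquad
    c \defs \min\Big\{ \frac{\delta_0}{6W^2}, \frac{\eps^2}{4 (W h_1 + 4)} \Big\}.
  \end{align*}
  Since $h(w) \le w^2$, Lemma~\ref{lm:first_bound} shows that $U \ge 0$ everywhere and that
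  \begin{align} \label{eq:outer}
    U \ge \frac\eta A h(w) \qquad \text{where $s \ge \lambda t$}.
  \end{align}
  We claim that
  \begin{align} \label{eq:inner}
    U \ge \psi \defs \frac\eta A s^\eps h(w) \qquad \text{in $D \defs \{(s, t) : 0 \le s \le \lambda t, \ 0 \le t \le \tau\}$}.
  \end{align}
  In $D$ we have $s \le \tau \le \min\{1, R^2\}$.
  So \eqref{eq:inner} holds for $s = \lambda t$ by \eqref{eq:outer}, and it is clear for $s = 0$.
  If it fails somewhere, $U - \psi$ has a negative minimum at a point $(s, t) \in D$ with $0 < s < \lambda t$.

  At this point $0 \le U < \psi \le \eta/A$, and in particular $w > 4 - \eps$.
  Thus $\psi$ is of class $C^{2,1}$ nearby.
  Also $t > \frac1{4A}$, because otherwise $w \le As \le \frac14$ by Lemma~\ref{lm:basic}~(ii).
  From $tG = U - 2W^2 \Lambda t^2 - Y$ and $0 \le Y \le W \lambda t$ we infer that
  \begin{align*}
    |4 s w_s - w(4 - w)| = |G| \le 4\eta + 2W^2 \Lambda\tau + W\lambda \le \delta_0.
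  \end{align*}
  As $\cL s^\eps = \eps s^{\eps - 1} (8 - 4\eps - 2w + b)$, formula \eqref{eq:product} and Lemma~\ref{lm:h} now give
  \begin{align*}
    \frac A\eta s^{1 - \eps} (\cL + 3\Lambda) \psi
    = Q(w, s w_s) + s h'(w) F + (\eps b + 3\Lambda s) h(w)
    \le - \frac{\eps^2}{2} + (W h_1 + 4) \Lambda\tau < 0.
  \end{align*}
  Hence $(\cL + 3\Lambda)(U - \psi) > 0$ at a negative minimum, a contradiction. This proves \eqref{eq:inner}.

  Finally, where $w \ge w_*$ we have $h(w) = 1$, and $s \ge 1/B$ because $w \le Bs/2$.
  The assertion follows from \eqref{eq:outer} and \eqref{eq:inner}.
\end{proof}

\subsection{The growth estimate}
The lower bound for $Z$ forces $\Psi/t$ to decrease at a definite rate.
Since $\Psi$ stays positive up to time $\tau$, it cannot have been too small earlier.

\begin{lemma} \label{lm:growth}
  Let $\eps \in (0, 1)$. There are $c_* \in (0, 1)$ and $C_* > 0$ with the following property.
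  If \eqref{eq:H} holds, $N \le B$ in $[0, \tau]$ for some $B \ge 1$, and
  \begin{align} \label{eq:smallness}
    \Lambda\tau \le c_* \qquad \text{as well as} \qquad \Lambda \tau^2 A B^\eps \le c_*,
  \end{align}
  then
  \begin{align*}
    N(t_1) \le C_* A B^\eps \frac{\tau}{\tau - t_1} \qquad \text{for all $t_1 \in (0, \tau)$}.
  \end{align*}
\end{lemma}
\begin{proof}
  Take $w_*$, $c$ and $\eta$ from Lemma~\ref{lm:second_bound} and fix numbers $w_* < a_0 < a_1 < 4$.
  Choose $c_* \in (0, c]$ such that $4W^2 c_* \le \eta$, $a_0 \ure^{-c_*} \ge w_*$ and $a_1 \ure^{c_*} \le 4$.
  By Lemma~\ref{lm:second_bound} and \eqref{eq:smallness},
  \begin{align} \label{eq:Z_lower}
    Z \ge z \defs \frac{\eta}{2 A B^\eps} \qquad \text{where $w \ge w_*$}.
  \end{align}

  \emph{Step 1: The mass in a small disk is subcritical.}
  Let $a$, $S$ and $\Psi$ be as in Lemma~\ref{lm:psi}. Then $a \ge w_*$ in $[0, \tau]$.
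  We have $\int_0^S b w_s \ds \le \Lambda Y(S, t) = \Lambda\Psi$, and $t G(S, t) \ge z - \Psi$ by \eqref{eq:Z_lower}.
  So \eqref{eq:psi} implies
  \begin{align*}
    \frac{\mathrm d}{\mathrm dt} \Big( \ure^{-\Lambda t} \frac{\Psi}{t} \Big)
    \le - \ure^{-\Lambda t} \frac{z}{t^2} \le - \frac{z}{\ure\, t^2} \qquad \text{in $(0, \tau]$}.
  \end{align*}
  Integrating over $(t, \tau)$ and using $\Psi(\tau) > 0$, we find that $4 S(t) \ge \Psi(t) \ge \frac{z (\tau - t)}{\ure\, \tau}$.
  Now fix $t_1 \in (0, \tau)$ and put
  \begin{align*}
    s_1 \defs \frac{z (\tau - t_1)}{12 \tau} \le \frac1A \le 1.
  \end{align*}
  Then $s_1 \le S(t) < R^2$, and hence $w(s_1, t) \le a_0$, for all $t \in (0, t_1]$.

  \emph{Step 2: A bound for $\nabla v$.}
  We compare with the usual stationary profiles, as in the proof of \cite[Proposition~1.3]{Fuest20}. Let
  \begin{align*}
    \ol w(s, t) \defs \frac{\ol a(t) s}{s + \beta}, \qquad
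    \ol a(t) \defs a_1 \ure^{\Lambda t} \le 4, \qquad
    \beta \defs \frac{a_1 - a_0}{a_0} s_1.
  \end{align*}
  Then
  \begin{align*}
    \ol w_t - 4 s \ol w_{ss} - 2 \ol w \, \ol w_s - \Lambda \ol w = \frac{2 \ol a (4 - \ol a) \beta s}{(s + \beta)^3} \ge 0,
  \end{align*}
  whereas $w_t \le 4 s w_{ss} + 2 w w_s + \Lambda w$ by \eqref{eq:w}. Thus $\varphi \defs w - \ol w$ satisfies
  $\varphi_t \le 4 s \varphi_{ss} + 2 w \varphi_s + (2 \ol w_s + \Lambda) \varphi$, where $\ol w_s$ is bounded.
  For $s \le s_1$ we have $\ol w \ge a_0 s / s_1 \ge As$.
  Together with Step~1 this shows that $\varphi \le 0$ on the parabolic boundary of $(0, s_1) \times (0, t_1]$.
  By the maximum principle, $w \le \ol w \le 4s/\beta$ in this rectangle.
  As also $w \le W$, we get $w \le C \sqrt{s / s_1}$ in $[0, R^2] \times [0, t_1]$, and \eqref{eq:vr} yields
  \begin{align*}
    \|\nabla v(\cdot, t)\|_\infty \le C s_1^{-\frac12} \qquad \text{for $t \in (0, t_1]$}.
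  \end{align*}

  \emph{Step 3: A bound for $u$.}
  Let $L \defs \max_{[0, t_1]} N = N(t')$. If $t' = 0$, then $L \le A \le 1/s_1$.
  Otherwise we apply Lemma~\ref{lm:basic}~(iii) at time $t'$ with $d \defs \min\{t', \eta' s_1\}$, where $\eta' \in (0, 1)$.
  By \eqref{eq:semigroup} and Step~2,
  \begin{align*}
    L \le \max\Big\{ A, \frac{C}{\eta' s_1} \Big\} + \big( C \sqrt{\eta'} + \kappa_1 \eta' \big) L.
  \end{align*}
  Fixing $\eta'$ so small that the last bracket is at most $\frac12$, we obtain $L \le C / s_1$.
  By the definitions of $s_1$ and $z$ this is the claim.
\end{proof}

\subsection{Conclusion. Proof of Theorem~\ref{th:blow_up}} \label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{th:blow_up}]
  Define $\delta > 0$ by $\frac{\tilde m}{2\pi} = 4 + 2\delta$, and let $W \defs \frac{m_0 \ure^{\kappa_1}}{2\pi}$.
  By \eqref{eq:u0_mass} and Lemma~\ref{lm:basic}~(i),
  \begin{align*}
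    w(R^2, 0) > 4 + 2\delta, \qquad w(r^2, 0) \ge 4 + 2\delta, \qquad w \le W \quad \text{for $t < \min\{1, \tmax\}$}.
  \end{align*}
  Let $\theta \defs p - 1 - \frac\alpha2$, so that $\theta < 1$ by \eqref{eq:cond_mu}.
  All constants below are independent of $r$ and $u_0$.

  \emph{The case $\theta \le 0$.}
  If $\alpha = 0$, then $p = 1$ and $f$ is bounded. If $\alpha > 0$, Lemma~\ref{lm:pointwise} gives
  $\mu u^{p-1} \le \mu_1 R^{-2\theta} (K')^{p-1}$ for $t < \min\{1, \tmax\}$.
  In both cases $|f| \le \Lambda$ for these times, with a fixed $\Lambda$.
  For small $r$, the number $\tau \defs \frac{W r^2}{2\delta}$ satisfies $\tau < 1$ and $\Lambda\tau \le \delta_1$.
  Lemma~\ref{lm:virial} then shows that $\tmax \le \tau$, and Lemma~\ref{lm:local_ex} gives the claim.

  \emph{The case $\theta \in (0, 1)$: choice of parameters.}
  We have $\mu u^{p-1} \le \mu_1 (|x|^2 u)^{\alpha/2} u^\theta$.
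  By Lemma~\ref{lm:pointwise} (which is not needed if $\alpha = 0$) and Lemma~\ref{lm:elliptic} with $l = \frac1{1 - \theta}$,
  there is $c_1 \ge 1$ such that for all $t < \min\{1, \tmax\}$ and $L \ge 1$,
  \begin{align} \label{eq:rate}
    N(t) \le L \quad \text{implies} \quad |f(\cdot, t)| \le c_1 L^\theta \ \text{ and } \ M(\cdot, t) \le c_1 L^\theta.
  \end{align}
  The assumptions on $q$ say that $\frac{1 + \theta}{2} < \frac2q < 1$. We fix $\gamma \in (\frac{1 + \theta}{2}, \frac2q)$,
  then $\omega > 1$ with $\theta\omega^2 < 2\gamma - 1$, and finally $\eps \in (0, 1)$ such that
  \begin{align} \label{eq:exponents}
    (\theta + \eps) \omega^2 < 2\gamma - 1
    \qquad \text{and} \qquad
    \eps \omega^2 < (\omega - 1)(1 - \gamma).
  \end{align}
  Let $c_*$ and $C_*$ be the corresponding constants from Lemma~\ref{lm:growth}, and for $k \ge 0$ set
  \begin{align*}
    L_k \defs r^{-q \omega^k}, \qquad \tau_k \defs L_k^{-\gamma}, \qquad \Lambda_k \defs c_1 L_k^\theta.
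  \end{align*}
  Note that $L_{k+1} = L_k^\omega$ and $\theta\omega^2 < 2\gamma - 1 < \gamma$.
  In view of \eqref{eq:exponents} and $q\gamma < 2$, we can choose $r_1 \le r_0$ so small that for all $r \le r_1$
  we have $L_0 \ge \max\{2, \kappa_1\}$ and
  \begin{gather}
    T_* \defs \sum_{j=0}^\infty \tau_j < \min\{1, R^2\}, \qquad
    \sum_{j=0}^\infty \Lambda_{j+1} \tau_j = c_1 \sum_{j=0}^\infty L_j^{\theta\omega - \gamma} \le \delta_1, \qquad
    \tau_0 \ge \frac{W r^2}{2\delta}, \label{eq:choice1} \\
    2 c_1 L_0^{\theta\omega^2 - \gamma} \le c_*, \qquad
    4 c_1 L_0^{(\theta + \eps)\omega^2 + 1 - 2\gamma} \le c_*, \qquad
    L_0^{(\omega - 1)(1 - \gamma) - \eps\omega^2} > 2 C_*. \label{eq:choice2}
  \end{gather}
  The inequalities in \eqref{eq:choice2} then also hold with any $L_k$ in place of $L_0$.

  \emph{The iteration.}
  Let $t_0 \defs 0$, so that $N(t_0) \le L_0$ by \eqref{eq:u0_height}.
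  We construct times $t_0 < t_1 < t_2 < \dots < \tmax$ such that for all $j \ge 0$,
  \begin{align} \label{eq:induction}
    t_{j+1} \le t_j + \tau_j, \qquad N(t_{j+1}) = L_{j+1}, \qquad N \le L_{j+1} \quad \text{in $[0, t_{j+1}]$}.
  \end{align}
  Suppose that $t_0, \dots, t_k$ have been found for some $k \ge 0$.
  If $N$ attains the value $L_{k+1}$ at a time not later than $t_k + \tau_k$, we let $t_{k+1}$ be the first such time.
  Assume that it does not. Then $t_k + \tau_k < \tmax$ by Lemma~\ref{lm:local_ex}, $t_k + \tau_k \le T_*$, and
  \begin{align*}
    N \le L_{k+1} \qquad \text{in $[0, t_k + \tau_k]$}.
  \end{align*}

  If $k = 0$, then by \eqref{eq:rate} and \eqref{eq:choice1} Lemma~\ref{lm:virial} applies with $\tau = \tau_0$ and $\Lambda = \Lambda_1$.
  It gives $\tau_0 < \frac{W r^2}{2\delta}$, contrary to \eqref{eq:choice1}.

  Let $k \ge 1$. By \eqref{eq:rate}, \eqref{eq:induction}, \eqref{eq:choice1} and Lemma~\ref{lm:basic}~(i), little mass has been lost:
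  \begin{align*}
    w(R^2, t) \ge w(R^2, 0) \exp\Big( - \sum_{j=0}^k \Lambda_{j+1} \tau_j \Big) \ge (4 + 2\delta) \ure^{-\delta_1} = 4 + \delta
    \qquad \text{for $t \le t_k + \tau_k$}.
  \end{align*}
  We apply Lemma~\ref{lm:growth} to the solution with initial datum $u(\cdot, t_{k-1})$, taking
  \begin{align*}
    \tau = t_k - t_{k-1} + \tau_k \le 2\tau_{k-1}, \qquad A = L_{k-1}, \qquad B = L_{k+1}, \qquad \Lambda = \Lambda_{k+1}.
  \end{align*}
  By \eqref{eq:choice2},
  \begin{align*}
    \Lambda\tau \le 2 c_1 L_{k-1}^{\theta\omega^2 - \gamma} \le c_*
    \qquad \text{and} \qquad
    \Lambda \tau^2 A B^\eps \le 4 c_1 L_{k-1}^{(\theta + \eps)\omega^2 + 1 - 2\gamma} \le c_*,
  \end{align*}
  so that \eqref{eq:H} and \eqref{eq:smallness} hold. We conclude that
  \begin{align*}
    L_k = N(t_k) \le C_* L_{k-1} L_{k+1}^\eps \frac{2\tau_{k-1}}{\tau_k},
    \qquad \text{that is,} \qquad
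    L_{k-1}^{(\omega - 1)(1 - \gamma) - \eps\omega^2} \le 2 C_*.
  \end{align*}
  This contradicts \eqref{eq:choice2} and completes the induction.

  Thus $t_k \le T_*$ for all $k$, while $N(t_k) \to \infty$. Since $N$ is continuous on $[0, \tmax)$,
  we have $\tmax = \lim_{k \to \infty} t_k \le T_*$, and the solution blows up at this time.
\end{proof}

\begin{remark}
  For $\theta \in (0, 1)$ the proof also bounds the blow-up rate.
  If $r$ is small and $t \in [t_k, t_{k+1}]$, then $\tmax - t \le \sum_{j \ge k} \tau_j \le 2 L_k^{-\gamma}$ and $N(t) \le L_k^\omega$. Hence
  \begin{align*}
    N(t) \le \Big( \frac{2}{\tmax - t} \Big)^{\omega/\gamma} \qquad \text{for all $t \in [0, \tmax)$}.
  \end{align*}
  For the data in Remark~\ref{rm:data}~(i), the exponent $\omega/\gamma$ can be taken as close to $1$ as we like by decreasing $r$.
\end{remark}

\section{Global solvability at and above the critical exponent} \label{sec:global}
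No symmetry is assumed in this section.
We show that each time the solution reaches a new order of magnitude, the damping removes a fixed amount of mass.
The time weight in the proof is a form of the doubling argument familiar from \cite{PQS}.

\begin{proof}[Proof of Proposition~\ref{prop:global}]
  We may assume that $u_0 \not\equiv 0$.
  Since $\alpha < 2(p-1)$, the function $|x|^{-\alpha/(p-1)}$ is integrable on $\Omega$,
  and H\"older's inequality gives $m^p \le C \intom |x|^\alpha u^p$.
  From $m' \le \kappa_1 m - \mu_1 \intom |x|^\alpha u^p$ we first deduce that $m$ is bounded in $[0, \tmax)$,
  and then that there is $c_1 > 0$ with
  \begin{align} \label{eq:budget}
    \int_{t_0}^{T} \intom |x|^\alpha u^p \le c_1
    \qquad \text{for all $t_0 \in [0, \tmax)$, where $T \defs \min\{t_0 + 1, \tmax\}$}.
  \end{align}

  Fix $t_0$ and let $y(t) \defs (t - t_0) N(t)$ for $t \in [t_0, T)$. The constants below do not depend on $t_0$.
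  Suppose that $y$ attains a value $L \ge 1$, for the first time at $t_L$, and put $n \defs N(t_L) = \frac{L}{t_L - t_0} \ge 1$.
  For $\eta \in (0, \frac12]$ let $I_L \defs [t_L - \frac\eta n, t_L]$.
  In $I_L$ we have $t - t_0 \ge \frac12 (t_L - t_0)$ and $y \le L$.
  Hence $N \le 2n$ there, and $\|\nabla v\|_\infty \le C \sqrt n$ by Lemma~\ref{lm:elliptic}.
  If $\eta$ is fixed small enough, independently of $L$, then Lemma~\ref{lm:basic}~(iii) yields
  \begin{align} \label{eq:backward}
    \|\ure^{d\Delta} u(\cdot, t_L - d)\|_\infty \ge \frac34 n \qquad \text{for all $d \in (0, \tfrac\eta n]$}.
  \end{align}

  This has two consequences. First, $N \ge \frac34 n$ and thus $\frac38 L \le y \le L$ in $I_L$.
  So the intervals $I_L$ belonging to different values $L \in \{1, 4, 4^2, \dots\}$ are disjoint.
  Second, let $E_d \defs \{x \in \Omega : u(x, t_L - d) > \frac n2\}$.
  Then $u(\cdot, t_L - d) \le \frac n2 + 2n \mathbf{1}_{E_d}$,
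  so \eqref{eq:backward} and \eqref{eq:semigroup} imply that $|E_d| \ge c_2 d$ for some $c_2 > 0$.
  Among all sets of given measure, the integral of $|x|^\alpha$ is smallest on the disk centred at the origin.
  Therefore $\int_{E_d} |x|^\alpha \ge c_3 d^{1 + \alpha/2}$ for some $c_3 > 0$, and
  \begin{align*}
    \int_{I_L} \intom |x|^\alpha u^p
    \ge c_3 \Big( \frac n2 \Big)^p \int_0^{\eta/n} \sigma^{1 + \frac\alpha2} \dsigma
    = c_4 n^{p - 2 - \frac\alpha2} \ge c_4
  \end{align*}
  with some $c_4 > 0$, because $p \ge 2 + \frac\alpha2$ and $n \ge 1$.

  By \eqref{eq:budget}, $y$ can attain at most $c_1/c_4$ of the values $1, 4, 4^2, \dots$.
  As $y$ is continuous with $y(t_0) = 0$, it follows that $y \le c_5 \defs 4^{c_1/c_4}$ in $[t_0, T)$.
  Choosing $t_0 = \max\{0, t - \frac12\}$, we arrive at
  \begin{align*}
    N(t) \le \frac{c_5}{\min\{t, \frac12\}} \qquad \text{for all $t \in (0, \tmax)$}.
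  \end{align*}
  Since $N$ is also bounded near $t = 0$, it is bounded in $[0, \tmax)$, and $\tmax = \infty$ by Lemma~\ref{lm:local_ex}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BenilanCrandall}
P.~B\'enilan and M.~G. Crandall.
Regularizing effects of homogeneous evolution equations.
In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BFL}
T.~Black, M.~Fuest and J.~Lankeit.
Relaxed parameter conditions for chemotactic collapse in logistic-type parabolic--elliptic Keller--Segel systems.
\emph{Z. Angew. Math. Phys.} 72 (2021). arXiv:2005.12089.

\bibitem{BFLM}
T.~Black, M.~Fuest, J.~Lankeit and M.~Mizukami.
Possible points of blow-up in chemotaxis systems with spatially heterogeneous logistic source.
\emph{Nonlinear Anal. Real World Appl.} 73 (2023). arXiv:2209.14184.

\bibitem{BC}
F.~Buseghin and C.~Collot.
Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller--Segel system.
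Preprint, 2026. arXiv:2606.20870.

\bibitem{CGMN}
C.~Collot, T.-E. Ghoul, N.~Masmoudi and V.~T. Nguyen.
Refined description and stability for singular solutions of the 2D Keller--Segel system.
\emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{FM}
A.~Friedman and B.~McLeod.
Blow-up of positive solutions of semilinear heat equations.
\emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{Fuest20}
M.~Fuest.
Finite-time blow-up in a two-dimensional Keller--Segel system with an environmental dependent logistic source.
\emph{Nonlinear Anal. Real World Appl.} 52 (2020). arXiv:1905.04513.

\bibitem{Fuest21}
M.~Fuest.
Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening.
\emph{NoDEA Nonlinear Differential Equations Appl.} 28 (2021). arXiv:2007.01184.

\bibitem{FIWY}
K.~Fujie, A.~Ito, M.~Winkler and T.~Yokota.
Stabilization in a chemotaxis model for tumor invasion.
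\emph{Discrete Contin. Dyn. Syst.} 36 (2016), 151--169.

\bibitem{HV}
M.~A. Herrero and J.~J.~L. Vel\'azquez.
Singularity patterns in a chemotaxis model.
\emph{Math. Ann.} 306 (1996), 583--623.

\bibitem{JL}
W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations modelling chemotaxis.
\emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{LWZ}
J.~Liu, Y.~Wang and T.~Zhou.
Finite time blowup for Keller--Segel equation with logistic damping in three dimensions.
Preprint, 2025. arXiv:2504.12231.

\bibitem{Mizoguchi}
N.~Mizoguchi.
Refined asymptotic behavior of blowup solutions to a simplified chemotaxis system.
\emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{Nagai}
T.~Nagai.
Blow-up of radially symmetric solutions to a chemotaxis system.
\emph{Adv. Math. Sci. Appl.} 5 (1995), 581--601.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner and Ph.~Souplet.
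Singularity and decay estimates in superlinear problems via Liouville-type theorems. II. Parabolic equations.
\emph{Indiana Univ. Math. J.} 56 (2007), 879--908.

\bibitem{RS}
P.~Rapha\"el and R.~Schweyer.
On the stability of critical chemotactic aggregation.
\emph{Math. Ann.} 359 (2014), 267--377.

\bibitem{TW}
J.~I. Tello and M.~Winkler.
A chemotaxis system with logistic source.
\emph{Comm. Partial Differential Equations} 32 (2007), 849--877.

\bibitem{Winkler10}
M.~Winkler.
Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model.
\emph{J. Differential Equations} 248 (2010), 2889--2905.

\bibitem{Winkler11}
M.~Winkler.
Blow-up in a higher-dimensional chemotaxis system despite logistic growth restriction.
\emph{J. Math. Anal. Appl.} 384 (2011), 261--272.

\bibitem{Winkler18}
M.~Winkler.
Finite-time blow-up in low-dimensional Keller--Segel systems with logistic-type superlinear degradation.
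\emph{Z. Angew. Math. Phys.} 69 (2018).

\bibitem{Xiang}
T.~Xiang.
Sub-logistic source can prevent blow-up in the 2D minimal Keller--Segel chemotaxis system.
\emph{J. Math. Phys.} 59 (2018). arXiv:1712.04739.

\end{thebibliography}

\end{document}
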